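\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\begin{document}

\begin{frontmatter}

\title{The exponent in the principal ideal theorem for holomorphy rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an intersection of valuation rings of a field, and suppose that a
monic polynomial of degree $d$ over $R$ has no root in any of their residue
fields. By the theorem of Dress, Gilmer and Roquette, $R$ is a Pr\"ufer domain
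in which the order of each ideal class divides a power of $d$. We determine how
large this order can be. For ideals with $n+1$ generators, the optimal exponent
is $d\prod_{\ell\mid d}\ell^{\lfloor\log_\ell n\rfloor}$ if $d\le 3$, and in
general it is this number times a factor that is bounded in terms of $d$.
Consequently, for no $d\ge2$ is there an exponent that works for all ideals.
The lower bound holds in every characteristic. In characteristic zero we also
find the exact exponent for holomorphy rings of rational function fields that
are defined by the level of the residue fields.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The principal ideal theorem of Dress, Gilmer and Roquette states that if $R$ is
the intersection of a nonempty set $Z$ of valuation rings of a field $F$, and
some monic polynomial in $R[T]$ of degree $d\geq 2$ has no root in the residue
field of any ring in $Z$, then $R$ is a Pr\"ufer domain with quotient field $F$,
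and each element of $\Pic R$ is annihilated by a power of $d$
\cite{Dress,Gilmer,Roquette}. We call such an $R$ a \emph{Roquette ring of
degree $d$}. The theorem is a basic source of Pr\"ufer domains, and it has been
extended and given a geometric form in \cite{Loper,OlbPrufer}.

The usual proof shows that $(a,b)^d$ is principal and then inducts on the number
of generators. For an ideal with $n+1$ generators this gives the exponent
$d^{\lceil\log_2(n+1)\rceil}$, and it leaves open whether the exponent must grow
with $n$ at all. In the most studied case, that of real holomorphy rings, it
does not. There an ideal can require $n+1$ generators
\cite{Schuelting,Swan,Kucharz}, yet its square is generated by a sum of squares.
We know of no earlier example of a Roquette ring of degree $d$ whose Picard
group is not annihilated by $d$. In this article we show that the exponent must
grow, and we find its rate of growth.

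To describe the extremal rings, let $F/k$ be a field extension and let
$f\in k[T]$ be a monic polynomial with no root in $F$. We denote by $H_f(F/k)$
the intersection of all valuation rings of $F$ that contain $k$ and whose
residue field contains no root of $f$. For $d\ge2$ and $n\ge1$, set
$$\varepsilon(d,n)=d\prod_{\ell\mid d}\ell^{\lfloor\log_\ell n\rfloor},$$
where $\ell$ ranges over the primes dividing $d$. Our main result is:

\begin{theorem}[Exponent Theorem]\label{main}
Let $d\ge 2$ and $n\ge 1$. Let $c=0$ if $d\le3$, and let
$c=\lceil\log_2(2^d\,d!)\rceil$ otherwise.
\begin{enumerate}
\item[$(1)$] If $R$ is a Roquette ring of degree $d$ and $I$ is a nonzero
fractional ideal of $R$ with $n+1$ generators, then $I^{d^c\varepsilon(d,n)}$ is
principal.
\item[$(2)$] Let $k$ be any field, let $f\in k[T]$ be monic and irreducible of
degree $d$, and let $F$ be a finite extension of the rational function field
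$k(x_1,\ldots,x_n)$ of degree prime to $d$. Let $R=H_f(F/k)$. Then the order of
$(1,x_1,\ldots,x_n)R$ in $\Pic R$ is a multiple of $\varepsilon(d,n)$.
\item[$(3)$] In the setting of $(2)$, suppose that $d\le3$ or that $k[T]/(f)$ is
a cyclic extension of $k$ of prime power degree. Then this order and the
exponent of $\Pic R$ are both equal to $\varepsilon(d,n)$.
\end{enumerate}
\end{theorem}

If $d$ has $\omega$ distinct prime divisors, then
$n^\omega\le\varepsilon(d,n)\le dn^\omega$. Thus, for fixed $d$, the least
exponent that is valid for all Roquette rings of degree $d$ grows like
$n^{\omega}$, whereas the usual bound grows like $n^{\log_2d}$. We obtain this
least exponent exactly for $d=2$ and $d=3$. For $d\geq4$ we determine it only up
to a divisor of $d^c$, and we do not know whether $c$ can be taken to be $0$.

Our second theorem explains why the growth is not seen in real holomorphy rings.
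A form is \emph{anisotropic} over a field if it has no nontrivial zero there.
For a form $\varphi$ over $k$ that is anisotropic over $F$, let $H_\varphi(F/k)$
be the intersection of the valuation rings of $F$ that contain $k$ and over
whose residue field $\varphi$ is anisotropic. When $\varphi$ is the
homogenization of $f$, this ring is $H_f(F/k)$.

\begin{theorem}\label{forms}
Let $k$ be a field of characteristic $0$, let $\ell$ be a prime, and let
$h,n\ge1$. Let $\varphi$ be a form over $k$ of degree $\ell$ in $\ell^h$
variables that is anisotropic over every finite extension of $k$ of degree prime
to $\ell$. Let $R=H_\varphi(k(x_1,\ldots,x_n)/k)$ and $I=(1,x_1,\ldots,x_n)R$.
For each $j\ge1$, the least number of generators of $I^j$ is
$$\left\lceil\frac{n+1}{\ell^{\,h\ord_\ell j}}\right\rceil.$$
The exponent of $\Pic R$ is $\ell^s$, where $s$ is the least integer with
$\ell^{hs}\ge n+1$.
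\end{theorem}

The upper bounds are obtained by substituting anisotropic forms into one
another, as in Lang \cite{Lang}. For the lower bounds we show that an equation
between ideals of $R$ holds on some projective model of $F/k$, away from a
closed set all of whose points are isotropic. Such a set contributes nothing to
Euler characteristics modulo $d$. Using characteristic classes to count
generators of invertible ideals goes back to Sch\"ulting and Swan
\cite{Schuelting,Swan}. Divisibility of Euler characteristics is used in the
study of the index of a variety in \cite{ELW}. Theorem~\ref{forms} rests on the
degree formulas of Levine and Morel \cite{LM}, which generalize those of Rost.

\begin{notation}
The following conventions hold throughout.
\begin{enumerate}
\item The residue field of a valuation ring $V$ is $\kappa(V)$, and that of a
point $x$ of a scheme is $\kappa(x)$.
\item $\Zar(F/k)$ is the set of valuation rings of $F$ that contain $k$,
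including $F$ itself. Its subset $Z_\varphi(F/k)$ consists of the $V$ for which
$\varphi$ is anisotropic over $\kappa(V)$.
\item $\mu(I)$ is the least number of generators of a fractional ideal $I$.
\item $\ord_\ell j$ is the exponent of the prime $\ell$ in the integer $j$.
\end{enumerate}
\end{notation}

\section{Holomorphy rings and projective models}

We begin with the ideal theory of Roquette rings, and then transfer equations
between ideals to projective models. The first lemma is standard.

\begin{lemma}\label{basic}
Let $R=\bigcap_{V\in Z}V$ be a Roquette ring of degree $d$, with $Z$ as in the
definition. Let $I=(a_0,\ldots,a_n)R$ and $J$ be nonzero finitely generated
fractional ideals.
\begin{enumerate}
\item[$(1)$] If $IV=JV$ for all $V\in Z$, then $I=J$. In particular,
$(I+J)^m=I^m+J^m$ for all $m\geq1$.
\item[$(2)$] Let $G_1,\ldots,G_r\in R[X_0,\ldots,X_n]$ be forms of degree $m$
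that have no common nontrivial zero over $\kappa(V)$ for any $V\in Z$. Then
$I^m=(G_1(a),\ldots,G_r(a))R$.
\item[$(3)$] If $\mu(I)\le 2^s$, then $I^{d^s}$ is principal.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R$ is a Pr\"ufer domain, $J$ is invertible. If $IV=JV$ for all $V\in Z$,
then $IJ^{-1}\subseteq R$, and so $I\subseteq J$. By symmetry, $I=J$. The
identity in (1) follows because it holds in valuation rings.

For (2), fix $V\in Z$ and choose $i$ with $IV=a_iV$. The vector $a/a_i$ has
entries in $V$ and nonzero residue, so some $G_t(a/a_i)$ is a unit of $V$. Hence
$(G_1(a),\ldots,G_r(a))V=a_i^mV=I^mV$, and (1) applies.

Applying (2) to the homogenization of the polynomial that defines $R$ proves (3)
for $s=1$. For $s>1$, write $I=I_1+I_2$ with $\mu(I_1),\mu(I_2)\le2^{s-1}$. By
(1) and induction, $I^{d^{s-1}}$ has two generators, so its $d$th power is
principal.
\end{proof}

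Now let $F/k$ be a finitely generated field extension. By a \emph{projective
model} of $F/k$ we mean an integral projective $k$-scheme whose function field
is identified with $F$. These models form a directed inverse system under
domination. If $a_0,\ldots,a_n\in F$ are not all zero, then the subsheaf
$\sum_i\mathcal O_Xa_i$ of $F$ is invertible on each model $X$ on which
$(a_0:\cdots:a_n)$ defines a morphism to $\mathbb P^n_k$. Such models are
cofinal.

We use Zariski's description of $\Zar(F/k)$ as the inverse limit of the
projective models in the category of locally ringed spaces. In terms of points
and stalks it reads as follows.

\begin{lemma}\label{limit}
{\em (\cite[Chapter~VI, \S17]{ZS}; see also \cite[Lemma~2.4]{HLOT}.)}
Let $X_0$ be a projective model of $F/k$, and let $(x_X)$ be a compatible family
of points on the projective models $X$ that dominate $X_0$. Then
$\bigcup_X\mathcal O_{X,x_X}$ is a valuation ring of $F$ that dominates each
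$\mathcal O_{X,x_X}$.
\end{lemma}

A singular point of a model can have a residue field over which $\varphi$ is
anisotropic without being the center of any ring in $Z_\varphi(F/k)$. The next
proposition removes the relevant points of this kind by compactness, so that no
resolution of singularities is needed.

\begin{proposition}\label{model}
Let $\varphi$ be a form over $k$, let $j\ge1$, and let
$a_0,\ldots,a_n,b_1,\ldots,b_r$ be nonzero elements of $F$ such that
$$(a_0,\ldots,a_n)^jV=(b_1,\ldots,b_r)V
\quad\text{for all }V\in Z_\varphi(F/k).$$
Then there are a projective model $X$ of $F/k$ and a closed subset
$Y\subseteq X$ with the following properties.
\begin{enumerate}
\item[$(1)$] The sheaves $\mathcal L=\sum_i\mathcal O_Xa_i$ and
$\mathcal M=\sum_i\mathcal O_Xb_i$ are invertible, and
$\mathcal L^j=\mathcal M$ on $X\setminus Y$.
\item[$(2)$] The form $\varphi$ is isotropic over $\kappa(y)$ for every point
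$y\in Y$, closed or not.
\end{enumerate}
If $k$ has characteristic $0$, then $X$ can be chosen to be smooth.
\end{proposition}

\begin{proof}
Choose a model $X_0$ on which $\mathcal L$, $\mathcal M$ and
$\mathcal L^j+\mathcal M$ are invertible. Let $Y_0$ be the closed set where the
subsheaves $\mathcal L^j$ and $\mathcal M$ of $F$ differ. Since their sum is
invertible, at each point one of the two stalks contains the other. Thus at a
point $x\in Y_0$, one stalk is obtained from the other by multiplication by an
element of the maximal ideal of $\mathcal O_{X_0,x}$. The two stalks therefore
remain distinct after extension to any valuation ring that dominates
$\mathcal O_{X_0,x}$. By the hypothesis, no ring in $Z_\varphi(F/k)$ has its
center in $Y_0$.

For each model $X$ dominating $X_0$, let $B_X$ be the set of points $x\in X$
that lie over $Y_0$ and for which $\varphi$ is anisotropic over $\kappa(x)$. A
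nontrivial zero of $\varphi$ over $\kappa(x)$ spreads out to a nonempty open
subset of $\overline{\{x\}}$. Hence $B_X$ is closed in the patch (constructible)
topology of $X$, and so it is a compact Hausdorff space in that topology. If
$X'$ dominates $X$, then $X'\to X$ restricts to a patch continuous map
$B_{X'}\to B_X$.

Suppose that every $B_X$ is nonempty. Then the inverse limit of the $B_X$ is
nonempty, and by Lemma~\ref{limit} a point $(x_X)$ of this limit gives a
valuation ring $V$ with center in $Y_0$. The field $\kappa(V)$ is the directed
union of the fields $\kappa(x_X)$, so $V\in Z_\varphi(F/k)$. This contradicts
the first paragraph.

Therefore some $B_X$ is empty, and we take $Y$ to be the preimage of $Y_0$ in
$X$. Every model that dominates $X$ serves equally well, so the last assertion
follows from Hironaka's resolution of singularities.
\end{proof}

\section{Principal powers of ideals}

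This section contains the upper bounds. If $G$ is a form of degree $e$ in $N$
variables, define $G^{[1]}=G$ and
$$G^{[s+1]}=G\bigl(G^{[s]}(\mathbf X_1),\ldots,G^{[s]}(\mathbf X_N)\bigr),$$
where the $\mathbf X_i$ are disjoint sets of variables. The form $G^{[s]}$ has
degree $e^s$ and $N^s$ variables. If $G$ has coefficients in a field $L$ and is
anisotropic over $L$, then so is $G^{[s]}$, and so is any form obtained from
$G^{[s]}$ by setting some of its variables equal to $0$. We also use repeatedly
that $\lfloor\log_\ell n\rfloor+1$ is the least integer $s$ with
$\ell^s\ge n+1$.

\begin{lemma}\label{exact upper}
Let $I$ be a nonzero fractional ideal with $n+1$ generators in a ring $R$ of one
of the following types:
\begin{enumerate}
\item[$(1)$] a Roquette ring of degree $d\le3$;
\item[$(2)$] a ring $H_f(F/k)$, where $k'=k[T]/(f)$ is a cyclic extension of $k$
of degree $d=\ell^a$ and $\ell$ is prime.
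\end{enumerate}
Then $I^{\varepsilon(d,n)}$ is principal.
\end{lemma}

\begin{proof}
In case (1), let $f$ be the polynomial that defines $R$. Since $d\le3$, it is
irreducible over each of the residue fields involved. Hence the norm form $G$ of
the free $R$-algebra $R[T]/(f)$ is anisotropic over these fields. Let
$s=\lfloor\log_dn\rfloor+1$. The form $G^{[s]}$ has at least $n+1$ variables and
has degree $d^s=\varepsilon(d,n)$, so Lemma~\ref{basic}(2) applies.

In case (2), let $k_1$ be the intermediate field with $[k':k_1]=\ell$, let $G$
be a norm form of $k'/k_1$, and let $s=\lfloor\log_\ell n\rfloor+1$. Define
$$\Phi=\prod_{\sigma\in\mathrm{Gal}(k_1/k)}(\sigma G)^{[s]}.$$
This is a form over $k$ in at least $n+1$ variables, and its degree is
$\ell^{a-1+s}=\varepsilon(d,n)$.

Let $\kappa$ be an extension of $k$ that contains no root of $f$. Then
$\mathrm{Gal}(\kappa k'/\kappa)$ is a nontrivial subgroup of the cyclic
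$\ell$-group $\mathrm{Gal}(k'/k)$, so it contains $\mathrm{Gal}(k'/k_1)$. Thus
$[\kappa k':\kappa k_1]=\ell$. Each $\sigma G$ is a norm form of $k'/k_1$, and
so it is anisotropic over $\kappa k_1$. It follows that $\Phi$ is anisotropic
over $\kappa$, and Lemma~\ref{basic}(2) applies again.
\end{proof}

For a general Roquette ring, the factorization of $f$ varies with the residue
field. We therefore replace a single anisotropic form with a family of forms
whose size does not depend on $n$.

\begin{lemma}\label{prime factor}
Let $f$ be a nonconstant polynomial with no root in a field $\kappa$. Then $f$
has an irreducible factor of prime degree over some finite extension $L$ of
$\kappa$.
\end{lemma}

\begin{proof}
Let $E$ be a splitting field of $f$, and let $L$ be maximal among the proper
subfields of $E$ that contain $\kappa$. The normal extension $E/L$ has no proper
intermediate fields. It is therefore either Galois or purely inseparable, and in
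both cases its degree is prime. Some root of $f$ lies outside $L$, and the
minimal polynomial of this root over $L$ has degree $[E:L]$.
\end{proof}

\begin{theorem}\label{upper}
Let $R$ be a Roquette ring of degree $d$, let $I$ be a nonzero fractional ideal
with $n+1$ generators, and let
$$m=\prod_{\ell\le d}\ell^{\lfloor\log_\ell n\rfloor+1},$$
the product being over all primes $\ell\le d$. Then $\mu(I^m)\le2^d\,d!$.
Moreover, $I^{d^c\varepsilon(d,n)}$ is principal for
$c=\lceil\log_2(2^d\,d!)\rceil$.
\end{theorem}

\begin{proof}
Let $Z$ and $f$ define $R$, and let $S$ be the splitting algebra of $f$ over
$R$. This is the universal $R$-algebra over which $f$ has a factorization
$f=\prod_{i=1}^d(T-\theta_i)$, and it is free of rank $d!$ over $R$. For each
subset $A\subseteq\{1,\ldots,d\}$ whose cardinality is a prime $\ell$, put
$$G_A=\prod_{i\in A}
\bigl(X_0+\theta_iX_1+\cdots+\theta_i^{\ell-1}X_{\ell-1}\bigr).$$
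With $s=\lfloor\log_\ell n\rfloor+1$, let $\Phi_A$ be the form obtained from
$(G_A^{[s]})^{m/\ell^s}$ by setting all but the first $n+1$ variables equal to
$0$. It is a form of degree $m$ over $S$. Expanding all the $\Phi_A$ in a fixed
$R$-basis of $S$ gives a set $\mathcal G$ of at most $2^d\,d!$ forms of degree
$m$ over $R$.

We claim that for each $V\in Z$, the forms in $\mathcal G$ have no common
nontrivial zero over $\kappa=\kappa(V)$. By Lemma~\ref{prime factor}, the image
of $f$ has a monic irreducible factor $g$ of prime degree $\ell$ over a finite
extension $L$ of $\kappa$. Let $A=\{1,\ldots,\ell\}$. By the universal property
of $S$, the map $R\to\kappa$ extends to a map from $S$ to an algebraic closure
of $L$ that sends $\prod_{i\in A}(T-\theta_i)$ to $g$.

This map sends $G_A$ to a norm form of the field $L[T]/(g)$ over $L$. Hence the
image of $\Phi_A$ is anisotropic over $L$, and in particular it has no
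nontrivial zero in $\kappa^{n+1}$. Since this image is a linear combination of
the images of the forms in $\mathcal G$, the claim follows.

Lemma~\ref{basic}(2) now gives $\mu(I^m)\le2^d\,d!$. By Lemma~\ref{basic}(3),
the order of $I$ in $\Pic R$ divides $md^c$ and also divides a power of $d$. It
therefore divides $d^c\prod_{\ell\mid d}\ell^{\lfloor\log_\ell n\rfloor+1}$,
which is a divisor of $d^c\varepsilon(d,n)$.
\end{proof}

To pass from individual ideals to the exponent of the Picard group, we use the
following consequence of a theorem of Heitmann.

\begin{lemma}\label{Heitmann}
Let $F/k$ have transcendence degree $n$, and let $R$ be a Pr\"ufer domain that
contains $k$ and has quotient field $F$. Then every finitely generated
fractional ideal of $R$ can be generated by $n+1$ elements.
\end{lemma}

\begin{proof}
The localizations of $R$ at its prime ideals lie in $\Zar(F/k)$, so they have
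dimension at most $n$. In a Pr\"ufer domain of dimension at most $n$, each
finitely generated ideal can be generated by $n+1$ elements \cite{Heitmann}.
\end{proof}

\section{Lower bounds from Euler characteristics}

In this section we prove the lower bound in Theorem~\ref{main}. For a projective
$k$-scheme $X$, we write $G_0(X)$ for the Grothendieck group of coherent sheaves
and $\chi:G_0(X)\to\mathbb Z$ for the Euler characteristic over $k$. We use two
standard facts \cite{BS}. First, $G_0(X)$ is generated by the classes of the
structure sheaves of the integral closed subschemes of $X$. Second, if $Y$ is
closed in $X$, then the sequence
$G_0(Y)\to G_0(X)\to G_0(X\setminus Y)\to0$ is exact.

\begin{lemma}\label{chi}
Let $f\in k[T]$ be monic and irreducible of degree $d$. Let $Y$ be a projective
$k$-scheme such that $f$ has a root in $\kappa(y)$ for every $y\in Y$. Then
$\chi(G_0(Y))\subseteq d\mathbb Z$.
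\end{lemma}

\begin{proof}
Let $W$ be an integral closed subscheme of $Y$, and let
$\nu:\widetilde W\to W$ be its normalization. The sheaf
$\nu_*\mathcal O_{\widetilde W}/\mathcal O_W$ is supported in dimension less
than $\dim W$. By d\'evissage and induction on dimension, the classes of the
sheaves $\nu_*\mathcal O_{\widetilde W}$ generate $G_0(Y)$.

A root of $f$ in the function field of $W$ is integral over $k$, so it is a
global regular function on $\widetilde W$. Hence the groups
$H^i(\widetilde W,\mathcal O_{\widetilde W})$ are vector spaces over the field
$k[T]/(f)$, and their dimensions over $k$ are divisible by $d$.
\end{proof}

\begin{theorem}\label{congruence}
Let $k$, $f$, $F$ and $R$ be as in Theorem~\ref{main}$(2)$, and let
$I=(1,x_1,\ldots,x_n)R$. If $j\ge1$ and $I^j$ can be generated by $r$ elements,
then in $\mathbb Z[z]$ we have
$$\bigl(1-(1-z)^j\bigr)^r\in(d,\,z^{n+1}).$$
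\end{theorem}

\begin{proof}
Let $\delta=[F:k(x_1,\ldots,x_n)]$. The polynomial $f$ is irreducible over
$k(x_1,\ldots,x_n)$ and $d\nmid\delta$, so $f$ has no root in $F$. Thus $R$ is
defined and is a Roquette ring of degree $d$.

Write $I^j=(b_1,\ldots,b_r)R$ with each $b_i\ne0$. Apply
Proposition~\ref{model} to the homogenization of $f$ and to
$(a_0,\ldots,a_n)=(1,x_1,\ldots,x_n)$, and let $X$, $Y$, $\mathcal L$ and
$\mathcal M$ be as in its conclusion. Since $\mathcal M$ is generated by $r$
global sections, the Koszul complex on these sections is exact. Therefore
$$\sum_{i=0}^r(-1)^i\binom ri[\mathcal M^{-i}\otimes\mathcal L^s]=0
\quad\text{in }G_0(X)$$
for every $s\in\mathbb Z$. As $\mathcal M=\mathcal L^j$ on $X\setminus Y$, the
class $\sum_i(-1)^i\binom ri[\mathcal L^{s-ij}]$ restricts to zero in
$G_0(X\setminus Y)$, and so it comes from $G_0(Y)$. Put
$P(s)=\chi(\mathcal L^s)$. By Lemma~\ref{chi},
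\begin{equation}\label{difference}
\sum_{i=0}^r(-1)^i\binom riP(s-ij)\equiv0\pmod d
\quad\text{for all }s\in\mathbb Z.
\end{equation}

The sheaf $\mathcal L$ is the pullback of $\mathcal O(1)$ under a generically
finite morphism $X\to\mathbb P^n_k$ of degree $\delta$. Hence $P$ is a
polynomial of degree $n$ with leading coefficient $\delta/n!$
\cite[Chapter~I]{Kleiman}. Let $\nabla$ be the difference operator given by
$(\nabla P)(s)=P(s)-P(s-1)$. Then $\nabla^nP=\delta$ and $\nabla^{n+1}P=0$.
Write
$$q(z)=\bigl(1-(1-z)^j\bigr)^r=\sum_iq_iz^i.$$
In this notation, \eqref{difference} says that every value of $q(\nabla)P$ on
$\mathbb Z$ is divisible by $d$.

Suppose that $d\nmid q_i$ for some $i\le n$, and take the least such $i$.
Applying $\nabla^{n-i}$ to $q(\nabla)P$ and reducing modulo $d$, we obtain
$q_i\delta\equiv0\pmod d$. This is impossible because $\delta$ is prime to $d$.
\end{proof}

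\begin{proof}[Proof of Theorem~\ref{main}]
Statement (1) is Lemma~\ref{exact upper}(1) together with Theorem~\ref{upper}.

For (2), suppose that $I^j$ is principal. Theorem~\ref{congruence} with $r=1$
shows that $d$ divides $\binom ji$ for $1\le i\le n$. Let $\ell$ be a prime
divisor of $d$, and put $u=\ord_\ell j$ and
$b=\min\{u,\lfloor\log_\ell n\rfloor\}$. For $0<t<\ell^b$ we have
$\ord_\ell(j-t)=\ord_\ell t$. The identity
$$\binom j{\ell^b}=\frac j{\ell^b}\prod_{t=1}^{\ell^b-1}\frac{j-t}t$$
therefore shows that $\ord_\ell\binom j{\ell^b}=u-b$. Since $\ell^b\le n$, it
follows that $u-b\ge\ord_\ell d>0$. Thus $b=\lfloor\log_\ell n\rfloor$ and
$u\ge\ord_\ell d+\lfloor\log_\ell n\rfloor$. This holds for each $\ell\mid d$,
so $\varepsilon(d,n)$ divides $j$.

Under the hypotheses of (3), Lemmas~\ref{exact upper} and~\ref{Heitmann} show
that $\varepsilon(d,n)$ annihilates $\Pic R$. With (2), this proves (3).
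\end{proof}

The smallest case in which the order exceeds $d$ can be written out explicitly.

\begin{example}
Let $k$ be a field in which $-1$ is not a square, such as $\mathbb R$ or
$\mathbb F_3$. Let $R=H_{T^2+1}(k(x,y)/k)$ and $I=(1,x,y)R$. By
Lemma~\ref{basic},
$$I^2=(1+x^2,\,y^2)R\quad\text{and}\quad I^4=\bigl((1+x^2)^2+y^4\bigr)R.$$
Theorem~\ref{congruence} shows that $I$ requires three generators and that $I^2$
is not principal. Thus $I$ has order $4$ in $\Pic R$.
\end{example}

The hypothesis on the degree of $F$ in Theorem~\ref{main}(2) cannot be dropped.
If $F$ is the function field of the conic $x^2+y^2+1=0$ over $\mathbb R$, then
every nontrivial valuation ring in $\Zar(F/\mathbb R)$ has residue field
$\mathbb C$, and so $H_{T^2+1}(F/\mathbb R)=F$.

\begin{corollary}\label{unbounded}
Let $f\in k[T]$ be monic and irreducible of degree $d\ge2$, and let
$F=k(x_1,x_2,\ldots)$ be a rational function field in infinitely many variables.
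Then $\Pic H_f(F/k)$ has an element of order $d^s$ for every $s\ge1$.
\end{corollary}

\begin{proof}
Let $k_n=k(x_{n+1},x_{n+2},\ldots)$. The polynomial $f$ is irreducible over
$k_n$, and $H_f(F/k)\subseteq H_f(F/k_n)$. The order of an ideal class is a
multiple of the order of its extension to an overring. By
Theorem~\ref{main}(2), the order of $(1,x_1,\ldots,x_n)H_f(F/k)$ is therefore a
multiple of $\varepsilon(d,n)$. For large $n$ it is a multiple of $d^s$, and a
suitable power of this ideal has order $d^s$.
\end{proof}

\section{Anisotropic forms and levels of residue fields}

To prove Theorem~\ref{forms}, we follow the argument of Section~4 with algebraic
cobordism in place of $G_0$. In this section $k$ has characteristic $0$. We use
the following properties of the theory $\Omega_*$ of Levine and Morel \cite{LM}.
It has push-forwards for projective morphisms, restrictions to open subsets, and
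first Chern class operators for line bundles.

\begin{enumerate}
\item[(a)] The ring $\Omega_*(\Spec k)$ is the Lazard ring $\mathbb L$, graded
by dimension, and first Chern classes of tensor products are computed by the
universal formal group law \cite[Theorem~4.3.7]{LM}. In particular,
$c_1(\mathcal L^j)=[j](c_1(\mathcal L))$, where $[j](z)\in\mathbb L[[z]]$ is the
$j$-series of this law.
\item[(b)] For $Y$ closed in $X$, the sequence
$\Omega_*(Y)\to\Omega_*(X)\to\Omega_*(X\setminus Y)\to0$ is exact
\cite[Theorem~3.2.7]{LM}.
\item[(c)] Choose a resolution $\widetilde W\to W$ for each integral closed
subscheme $W$ of a projective $k$-scheme $X$. The classes $[\widetilde W\to X]$
generate $\Omega_*(X)$ as an $\mathbb L$-module. If $X'\to X$ is a birational
morphism of smooth projective varieties, then $[X'\to X]-[X\to X]$ is an
$\mathbb L$-linear combination of those classes with $W\ne X$. This is the
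generalized degree formula \cite[Theorem~4.4.7]{LM}.
\end{enumerate}

Fix a prime $\ell$. Let $v_i\in\mathbb L$ be the coefficient of $z^{\ell^i}$ in
$[\ell](z)$, so that $v_i$ has dimension $\ell^i-1$. Put
$\mathfrak p_h=(\ell,v_1,\ldots,v_{h-1})\mathbb L$. We also need the following
classical facts about $\mathbb L$; see \cite{Landweber}.

\begin{enumerate}
\item[(d)] The ideal $\mathfrak p_h$ is prime and does not contain $v_h$. Modulo
$\mathfrak p_h$, the lowest term of $[\ell](z)$ is $v_hz^{\ell^h}$. The classes
whose Chern numbers are all divisible by $\ell$ form the ideal
$(\ell,v_1,v_2,\ldots)\mathbb L$.
\end{enumerate}

The next lemma takes the place of Lemma~\ref{chi}. It is an application of the
degree formula of the kind given in \cite[\S4.4]{LM}.

\begin{lemma}\label{cobordism}
Let $\varphi$ be as in Theorem~\ref{forms}, and let $W$ be a smooth integral
projective $k$-scheme over whose function field $\varphi$ is isotropic. Then
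$[W]\in\mathfrak p_h$.
\end{lemma}

\begin{proof}
Let $Q$ be the projective hypersurface defined by $\varphi$. It has dimension
$\ell^h-2$, and by hypothesis the degree of each of its closed points is
divisible by $\ell$. Let $E$ be a resolution of an integral closed subscheme of
$Q$. The Chern numbers of $E$ are degrees of zero-cycles on $E$, so they are
divisible by $\ell$. Since $\dim E<\ell^h-1$, it follows from (d) that
$[E]\in\mathfrak p_h$. By (c), the image of $\Omega_*(Q)$ in $\mathbb L$ lies in
$\mathfrak p_h$.

We now use induction on $\dim W$. A nontrivial zero of $\varphi$ gives a
rational map from $W$ to $Q$. Choose a birational morphism $W'\to W$, with $W'$
smooth and projective, such that this map becomes a morphism on $W'$. Then
$[W']\in\mathfrak p_h$ by the first paragraph.

By (c), $[W']-[W]$ is an $\mathbb L$-linear combination of the classes of
resolutions of proper integral closed subschemes of $W$. Let $w$ be the generic
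point of such a subscheme. The regular local ring $\mathcal O_{W,w}$ is
dominated by a valuation ring of the function field of $W$ with residue field
$\kappa(w)$. Scaling a nontrivial zero of $\varphi$ and reducing it shows that
$\varphi$ is isotropic over $\kappa(w)$. Hence these classes lie in
$\mathfrak p_h$ by induction, and so does $[W]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forms}]
Let $F=k(x_1,\ldots,x_n)$. The form $\varphi$ is anisotropic over $F$, and the
polynomial $\varphi(T,1,0,\ldots,0)/\varphi(1,0,\ldots,0)$ shows that $R$ is a
Roquette ring of degree $\ell$. Lemma~\ref{basic}(2), applied to
$\varphi^{[u]}$, gives the following statement, which is trivial for $u=0$:
\begin{equation}\label{blocks}
\text{if }\mu(J)\le\ell^{hu},\text{ then }J^{\ell^u}\text{ is principal.}
\end{equation}
Let $u=\ord_\ell j$, and divide the $n+1$ generators of $I$ into
$\lceil(n+1)/\ell^{hu}\rceil$ sets of size at most $\ell^{hu}$. Then
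\eqref{blocks} and Lemma~\ref{basic}(1) give
$\mu(I^j)\le\lceil(n+1)/\ell^{hu}\rceil$.

For the reverse inequality, let $r=\mu(I^j)$. As in the proof of
Theorem~\ref{congruence}, choose $X$, $Y$, $\mathcal L$ and $\mathcal M$ by
Proposition~\ref{model}, now for the form $\varphi$ and with $X$ smooth. The
sheaf $\mathcal M$ is pulled back from $\mathbb P_k^{r-1}$, so
$c_1(\mathcal M)^r\cap[X]=0$. Write $\xi=c_1(\mathcal L)$ and
$$q(z)=\bigl([j](z)\bigr)^r=\sum_iq_iz^i\in\mathbb L[[z]].$$
By (a), for each $t\ge0$ the class $\xi^tq(\xi)\cap[X]$ restricts to zero on
$X\setminus Y$. By (b), (c) and Lemma~\ref{cobordism}, its push-forward to
$\mathbb L$ lies in $\mathfrak p_h$. Thus, if $\beta_i\in\mathbb L$ denotes the
push-forward of $\xi^i\cap[X]$, then
$$\sum_iq_i\beta_{i+t}\in\mathfrak p_h\quad\text{for all }t\ge0.$$

We have $\beta_i=0$ for $i>n$. Also $\beta_n=1$, because $X\to\mathbb P^n_k$ is
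birational. Taking $t=n,n-1,\ldots,0$ in turn, we find that
$q_0,q_1,\ldots,q_n\in\mathfrak p_h$.

On the other hand, $[j]$ is the composite of $u$ copies of $[\ell]$ with the
series $[j/\ell^u]$, whose linear coefficient is prime to $\ell$. By (d), the
image of $[j](z)$ over the domain $\mathbb L/\mathfrak p_h$ has order
$\ell^{hu}$ in $z$. The image of $q(z)$ therefore has order $r\ell^{hu}$, and we
conclude that $r\ell^{hu}\ge n+1$. This proves the formula for $\mu(I^j)$.

Finally, let $s$ be the least integer with $\ell^{hs}\ge n+1$. The formula shows
that $I$ has order $\ell^s$ in $\Pic R$. By \eqref{blocks} and
Lemma~\ref{Heitmann}, $\ell^s$ annihilates $\Pic R$.
\end{proof}

Recall that the \emph{level} of a field is the least number of squares whose sum
is $-1$, and that it is infinite if the field is formally real. The last result
describes the passage from Dress's condition that $-1$ not be a square, which is
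the case $h=1$, to the real holomorphy ring.

\begin{corollary}
Let $k$ be a formally real field, let $h,n\ge1$, and let $F=k(x_1,\ldots,x_n)$.
Let $R_h$ be the intersection of the rings in $\Zar(F/k)$ whose residue field
has level at least $2^h$. Then the exponent of $\Pic R_h$ is
$$2^{\lceil\log_2(n+1)/h\rceil}.$$
In particular, the square of every finitely generated ideal of $R_h$ is
principal if and only if $n<2^h$.
\end{corollary}

\begin{proof}
The sum of $2^h$ squares is anisotropic over a field exactly when that field has
level at least $2^h$. Extensions of $k$ of odd degree are formally real, so
Theorem~\ref{forms} applies with $\ell=2$.
\end{proof}

\end{document}
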